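\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{On optimal tail inference in scale-free random graphs\\ with unknown kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing error bounds for the power-law exponent of a network assume a specific mechanism for its edges. We determine how accurately the degree tail index $\alpha>1$ can be estimated from one inhomogeneous random graph on $n$ nodes when the kernel is arbitrary and the expected degrees follow a power law up to a relative error $x^{-\beta}$. The optimal rate for an independent sample, $n^{-\beta/(2\beta+\alpha)}$, is attainable if and only if $\alpha>2$ or $\beta\le 1/2$. In all other cases every estimator is slower, by a logarithmic factor if $\alpha=2$ and by a power of $n$ if $\alpha<2$, and we find the minimax exponent explicitly. An estimator based on edge thinning attains it, and a data-driven threshold does so without knowledge of $\alpha$, $\beta$ or the kernel. We also construct confidence intervals and a goodness-of-fit test for the power law that are asymptotically valid for every kernel. They may use any intermediate number of large degrees when $\alpha>2$, and $o(n^{2/(\alpha+2)})$ of them otherwise.
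\end{abstract}

\section{Introduction}

A network is called scale-free with tail index $\alpha$ if the fraction of its nodes with degree above $x$ decays like $x^{-\alpha}$. Estimates of $\alpha$ are reported throughout network science, and many fall in the range $1<\alpha<2$, where the degrees have infinite variance \cite{clauset,voitalov}. These estimates, the thresholds behind them and the accompanying tests usually treat the degrees as an independent and identically distributed (iid) sample. How far the results can be trusted is disputed \cite{broido,voitalov}.

Rigorous results have been obtained one model at a time. The Hill estimator \cite{hill} is consistent for preferential attachment \cite{wangresnick} and for several weight-based graphs \cite{bhattacharjee}. Cirkovic, Wang and Cline \cite{cwc} proved the first normal limits. They treat Norros-Reittu graphs, and Chung-Lu graphs with $\alpha>2$, and use the largest $o(n^{1/(4\alpha+1)}/\log^\alpha n)$ degrees. They recover the iid asymptotic variance, and they name threshold selection and goodness-of-fit testing as the next problems. Wang has since proved a normal limit for linear preferential attachment \cite{wangpa}. She has also found the limit law of minimum distance threshold selection for that model and for Norros-Reittu graphs with Pareto weights \cite{wangmd}. For general kernels, central limit theorems for the degree distribution function are available for dense graphs \cite{delmas}, and for graphs with diverging average degree and finite variance \cite{lunde}.

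The analyst of an observed network does not know which model produced it. The network may have communities, a hidden geometry, or strong correlations between the degrees of neighbors. The basic question is therefore how well $\alpha$ can be estimated if one assumes a power law and leaves the connection rule unspecified. For iid samples the optimal rate was found by Hall and Welsh \cite{hallwelsh}. We are not aware of an answer for inhomogeneous random graphs (IRGs).

This paper answers the question for IRGs with an arbitrary type space and an arbitrary kernel, both of which may change with $n$. Our main result, Theorem~\ref{thm:minimax}, gives the minimax exponent for every $\alpha>1$ and every second order parameter $\beta>0$. When the degrees have finite variance, the rate is the iid rate. When $\alpha<2$ and $\beta>1/2$, every function of the graph converges polynomially more slowly in the worst case. We then give a threshold selection rule that attains the optimal rate up to a logarithmic factor (Theorem~\ref{thm:adapt}). Finally, we give standard errors and a test of the power law that are valid without any condition on the kernel beyond the tail of the expected degrees (Theorem~\ref{thm:clt} and Corollary~\ref{cor:test}).

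Several of our tools have precedents. Binomial thinning is the classical substitute for rescaling an integer variable \cite{steutel}, and the hazard rate $\alpha/j$ behind our estimator is that of the Sibuya law \cite{sibuya}. Ratios of counts were used to estimate tail indices in \cite{carpentier,bertail}, and subsampling was used in \cite{naulet} to estimate the sparsity index of a graphex process. Our variance bounds start from the Efron-Stein inequality \cite{efron}, its iterated form \cite{houdre} and its version for node deletion \cite{lin}. The lower bound is a two-point argument, as in \cite{hallwelsh}. Its new ingredient is a kernel in which an undetectable change in the number of very large hubs tilts the power law at much smaller degrees.

Section~\ref{sec:model} defines the models and the tail condition. Section~\ref{sec:minimax} states the minimax rate, and Section~\ref{sec:application} presents the estimator, the threshold rule, the intervals and the test. Section~\ref{sec:conclusion} discusses what remains open. All proofs are in Section~\ref{sec:proofs}.

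\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $x\wedge y=\min(x,y)$ and $x\vee y=\max(x,y)$. The letter $C$ denotes a finite constant that may change from line to line. It may depend on the fixed parameters of a statement, but not on $n$, the threshold or the kernel. The relation $x\asymp y$ means $x/C\le y\le Cx$.

\section{Scale-free inhomogeneous random network models}\label{sec:model}

\subsection{Networks with an arbitrary kernel}

A \emph{model} consists of a probability space $(\mathcal X,\mu)$ and a symmetric measurable kernel $p:\mathcal X^2\to[0,1]$. Let the types $X_1,\dots,X_n$ be iid with law $\mu$, and let $U_{il}=U_{li}$, $i<l$, be iid uniform variables on $[0,1]$, independent of the types. The adjacency matrix and the degrees are
\[
A_{il}=1_{\{U_{il}\le p(X_i,X_l)\}}\quad(i\ne l),\qquad A_{ii}=0,\qquad D_i=\sum_{l=1}^n A_{il}.
\]
Only $A$ is observed. Since $\mathcal X$, $\mu$ and $p$ may depend on $n$, this covers the IRGs of \cite{bjr} with iid types, degree-corrected block models, hyperbolic random graphs \cite{krioukov} and geometric IRGs \cite{bringmann} with iid weights. It also covers the Chung-Lu graph and the simple Norros-Reittu graph, normalized by the expected total weight. (The versions in \cite{cwc} are normalized by the realized total.)

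We define the \emph{weight} of a node as its expected degree given its type:
\[
w(x)=(n-1)\int p(x,y)\,\mu(dy),\qquad W_i=w(X_i),\qquad \bar F(x)=\PP(W_1>x).
\]
The weights are iid, and for every kernel
\begin{equation}\label{eq:binom}
D_i\mid X_i\sim\Bin\bigl(n-1,\;W_i/(n-1)\bigr).
\end{equation}
Thus $\bar F$ determines the law of one degree, while the dependence between degrees involves the whole kernel.

\subsection{Scale-free property and second order condition}

Let $\alpha>1$, $\beta>0$ and $K\ge1$. We denote by $\Hn(\alpha,\beta,K)$ the class of all models for which there is $c\in[1/K,K]$ such that, for all $x\ge1$,
\begin{equation}\label{eq:hall}
x^\alpha\bar F(x)\le K,\qquad
\bigl|x^\alpha\bar F(x)-c\bigr|\le K\Bigl(x^{-\beta}+\sqrt{x^\alpha/n}\Bigr).
\end{equation}
Both inequalities then hold for $0<x<1$ as well. The term $x^{-\beta}$ is a second order condition of the type used in \cite{hallwelsh}. It corresponds to $\rho=-\beta/\alpha$ in the notation of \cite{cwc}. The square root allows for finite-size effects, which must occur because $W_1\le n-1$. Our lower bound uses this allowance only for $x\ge(n-1)/2$. The restriction $\alpha>1$ makes the average degree bounded.

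\section{The minimax rate for the tail index}\label{sec:minimax}

Because the rate depends on $\alpha$, we consider the local minimax risk
\[
\mathcal R_n=\inf_{\hat\alpha}\ \sup_{|\alpha'-\alpha|\le1/\log n}\ \sup_{\Hn(\alpha',\beta,K)}\E|\hat\alpha-\alpha'|,
\]
where $\hat\alpha$ ranges over all functions of the adjacency matrix. For $1<\alpha<2$ and $\beta>1/2$, put
\[
\kappa=\frac{\beta(\alpha-1)}{2\beta+\alpha^2-2}\quad\text{if }\beta\le1,\qquad
\kappa=\frac{\beta(\alpha-1)}{\alpha(\alpha+\beta-1)}\quad\text{if }\beta\ge1.
\]
We call such a pair $(\alpha,\beta)$ \emph{critical} if $\kappa=1/(2\alpha+2)$. Define
\begin{equation}\label{eq:rate}
r_n=\begin{cases}
n^{-\beta/(2\beta+\alpha)}, & \text{if }\alpha>2\text{ or }\beta\le1/2,\\[2pt]
(n/\log n)^{-\beta/(2\beta+2)}, & \text{if }\alpha=2\text{ and }\beta>1/2,\\[2pt]
n^{-\max\{\kappa,\;1/(2\alpha+2)\}}, & \text{if }\alpha<2\text{ and }\beta>1/2.
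\end{cases}
\end{equation}

\begin{theorem}\label{thm:minimax}
Let $\alpha>1$ and $\beta>0$. There is $K_0=K_0(\alpha,\beta)$ such that the following holds for every $K\ge K_0$ and all large $n$. If $(\alpha,\beta)$ is not critical, then
\[
\mathcal R_n\asymp r_n .
\]
If $(\alpha,\beta)$ is critical, then $r_n/(C\log^2n)\le\mathcal R_n\le Cr_n$.
\end{theorem}

The first line of \eqref{eq:rate} is the iid rate. In the third line both exponents are strictly smaller than $\beta/(2\beta+\alpha)$. For example, when $\alpha=3/2$ and $\beta=1$ the rate is $n^{-2/9}$ instead of $n^{-2/7}$. As $\beta\to\infty$ with $\alpha=3/2$, the exponent tends to $1/3$ instead of $1/2$. When $\alpha\le(1+\sqrt{17})/4\approx1.28$, the rate is $n^{-1/(2\alpha+2)}$ for all $\beta\ge1/2$, so a more accurate power law does not help at all.

The rate comes from a balance between bias and noise. About $k=nu^{-\alpha}$ nodes have degree of order $u$. A node of degree $y>u$ can be adjacent to $y\wedge k$ of them. It raises each of their degrees by one, and so changes the number of nodes above level $u$ by about $(y\wedge k)/u$. We add the squares of these effects over all nodes, whose degrees go up to order $n^{1/\alpha}$. This suggests the relative error $s_\alpha(u)$ defined by
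\begin{equation}\label{eq:s}
s_\alpha(u)^2=\frac1{k_\alpha(u)}\Bigl(1+\int_1^{R_\alpha(u)}t^{1-\alpha}\,dt\Bigr),\qquad
k_\alpha(u)=nu^{-\alpha},\qquad R_\alpha(u)=1\vee\frac{k_\alpha(u)\wedge n^{1/\alpha}}{u}.
\end{equation}
The integral is absent for iid data, and it is bounded when $\alpha>2$. The rate $r_n$ is obtained by minimizing $u^{-\beta}+s_\alpha(u)$. For $\alpha<\sqrt2$ the function $s_\alpha$ is not monotone and two distant thresholds compete, which explains the maximum in \eqref{eq:rate}.

The proof has two parts. The upper bound follows from Theorem~\ref{thm:risk} below, which shows that no kernel produces more noise than $s_\alpha(u)$. The lower bound is proved in Section~\ref{sec:lower}. It uses one kernel and two type distributions whose tail indices differ by order $r_n$, but which cannot be reliably distinguished even if the types are observed.

\section{Application to tail inference}\label{sec:application}

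\subsection{A thinning estimator}

Fix a threshold $u\ge2$, and for integers $j,d\ge0$ let
\[
f_j(d)=\PP\bigl(\Bin(d,1/u)\ge j\bigr),\qquad q_j(d)=\PP\bigl(\Bin(d,1/u)=j\bigr).
\]
If each edge of the observed graph were kept with probability $1/u$, the expected number of nodes left with at least $j$ edges would be $N_j=\sum_{i=1}^n f_j(D_i)$. Write $\nu_j=\E N_j$. With the convention $0/0=0$, define
\begin{equation}\label{eq:est}
\hat\alpha_j(u)=j\Bigl(1-\frac{N_{j+1}}{N_j}\Bigr),\qquad
\alpha_j(u)=j\Bigl(1-\frac{\nu_{j+1}}{\nu_j}\Bigr).
\end{equation}
The estimator $\hat\alpha_j(u)$ is a deterministic function of the degrees. Its target $\alpha_j(u)$ is a local tail index of the weights at the scale $ju$. By \eqref{eq:binom}, thinning divides every weight by exactly $u$, so the integer values of the degrees cause no bias.

\begin{theorem}\label{thm:risk}
Let $\alpha>1$, $\beta>0$, $K\ge1$, and let $j>\alpha+\beta+3$ be an integer. For all $n\ge j+2$, all $u\ge2$ and every model in $\Hn(\alpha,\beta,K)$,
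\[
\E|\hat\alpha_j(u)-\alpha|\le C\bigl(u^{-\beta}+s_\alpha(u)\bigr).
\]
The constant is locally bounded as a function of $\alpha$.
\end{theorem}

Theorem~\ref{thm:risk} is proved in Section~\ref{sec:upper}.

\subsection{Threshold selection}

We choose $u$ by the intersection of intervals version \cite{goldenshluger} of Lepski's method \cite{lepski}, modified to allow a noise level that is not monotone. Adaptive rules for iid samples are given in \cite{boucheron,carpentier}. Compute the pilot estimate $\tilde\alpha=1\vee\hat\alpha_j(e^{\sqrt{\log n}})$. For $u$ in the grid $\mathcal U=\{2,4,8,\dots\}\cap[2,n]$, let
\[
\mathcal I(u)=\bigl[\hat\alpha_j(u)-s_{\tilde\alpha}(u)\log^2n,\ \hat\alpha_j(u)+s_{\tilde\alpha}(u)\log^2n\bigr].
\]
Call $u\in\mathcal U$ \emph{admissible} if the intervals $\mathcal I(v)$ with $v\in\mathcal U$, $v\ge u$, have a common point. Let $\hat u$ be an admissible threshold with the smallest value of $s_{\tilde\alpha}$. The only input to this rule is the integer $j$.

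\begin{theorem}\label{thm:adapt}
For all $\alpha>1$, $\beta>0$ and $K\ge1$ with $\alpha+\beta+3<j$, there is a constant $C$ such that
\[
\sup_{\Hn(\alpha,\beta,K)}\PP\bigl(|\hat\alpha_j(\hat u)-\alpha|>Cr_n\log^2n\bigr)\to0,\qquad\text{as }n\to\infty.
\]
\end{theorem}

Theorem~\ref{thm:adapt} is also proved in Section~\ref{sec:upper}.

\subsection{Confidence intervals and a goodness-of-fit test}\label{sec:ci}

The noise level $s_\alpha(u)$ is a worst case. The actual standard error can be estimated from the edges. For a graph statistic $T$, let $\nabla_lT$ be $T$ minus its value on the graph with node $l$ deleted. Since $f_j(d+1)-f_j(d)=q_{j-1}(d)/u$,
\begin{equation}\label{eq:grad}
\nabla_lN_j=f_j(D_l)+\frac1u\sum_{i:A_{il}=1}q_{j-1}(D_i-1).
\end{equation}
The first term is the contribution of node $l$ itself, as in an iid sample. The second is its effect on its large neighbors.

Fix a finite set $\mathcal J$ of integers with smallest element $j_0$. Let $\hat\balpha$ and $\balpha$ be the vectors with entries \eqref{eq:est} for $j\in\mathcal J$. For $\epsilon\ge0$, define the jackknife covariance matrix
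\[
\hat\Sigma_\epsilon=\sum_{l=1}^n\hat\xi_l\hat\xi_l^\top+\frac{\epsilon}{N_{j_0}}\Id,\qquad
\hat\xi_l=\Bigl(\frac{(j-\hat\alpha_j(u))\nabla_lN_j-j\nabla_lN_{j+1}}{N_j}\Bigr)_{j\in\mathcal J}.
\]
The corresponding population quantities are
\begin{equation}\label{eq:xi}
T=\Bigl(\frac{(j-\alpha_j(u))N_j-jN_{j+1}}{\nu_j}\Bigr)_{j\in\mathcal J},\qquad
\xi_l=\E[T\mid X_l],\qquad \Sigma=n\,\E[\xi_1\xi_1^\top].
\end{equation}

In this subsection we do not assume \eqref{eq:hall}, and the average degree may diverge. We only need constants $K$ and $0<a\le b$ such that
\begin{equation}\label{eq:env}
n\,\PP(W_1\vee1\ge ux)\le Kk\,(x^{-a}\vee x^{-b}),\qquad x>0.
\end{equation}
With $k=n\bar F(u)$ this is a Potter bound. A regularly varying tail of index $\alpha>0$ satisfies it for any $0<a<\alpha<b$.

\begin{theorem}\label{thm:clt}
Consider any sequence of models and deterministic thresholds $u\to\infty$ such that $k=n\bar F(u)\to\infty$, $k/n\to0$ and \eqref{eq:env} holds. Let $j_0>b+3$, and suppose that
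\begin{equation}\label{eq:range}
a>2\qquad\text{or}\qquad k=o(u^2).
\end{equation}
Then $\hat\balpha-\balpha=\sum_{l=1}^n\xi_l+o_p(k^{-1/2})$. Moreover, let $L$ be a fixed $m\times|\mathcal J|$ matrix of rank $m$, and put
\[
Q_\epsilon=(\hat\balpha-\balpha)^\top L^\top(L\hat\Sigma_\epsilon L^\top)^{-1}L(\hat\balpha-\balpha).
\]
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ and $t>0$, $\ \limsup_n\PP(Q_\epsilon\ge t)\le\PP(\chi^2_m\ge t)$.
\item[(ii)] If the eigenvalues of $kL\Sigma L^\top$ are bounded away from zero, then $Q_0\Rightarrow\chi^2_m$. If also $m=1$, then $L(\hat\balpha-\balpha)/(L\hat\Sigma_0L^\top)^{1/2}\Rightarrow N(0,1)$.
\end{enumerate}
\end{theorem}

The constant $\epsilon$ may be arbitrarily small. It covers the possibility that the variance is of smaller order than $1/k$.

To make statements about $\alpha$ itself, the departure from a power law must be smaller than the sampling error, as it must for iid tests \cite{dietrich}. Our null hypothesis is that, for some $\alpha\in(0,b]$,
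\begin{equation}\label{eq:null}
\sqrt k\ \sup_{x>0}\ (1\wedge x^b)\Bigl|\frac{\bar F(ux)}{\bar F(u)}-x^{-\alpha}\Bigr|\to0 .
\end{equation}
For instance, this holds with $b=\alpha+\beta$ if $\bar F(x)=cx^{-\alpha}+O(x^{-\alpha-\beta}+1/n)$ and $\sqrt k\,u^{-\beta}\to0$.

\begin{corollary}\label{cor:test}
Assume the conditions of Theorem~\ref{thm:clt}, and fix $\epsilon>0$ and $\gamma\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $z$ be the standard normal $(1-\gamma/2)$-quantile. Under \eqref{eq:null}, the interval $\hat\alpha_j(u)\pm z(\hat\Sigma_\epsilon)_{jj}^{1/2}$ contains $\alpha$ with probability at least $1-\gamma-o(1)$.
\item[(ii)] Let $|\mathcal J|\ge2$ and let $L$ take successive differences. Reject when $\hat\balpha^\top L^\top(L\hat\Sigma_\epsilon L^\top)^{-1}L\hat\balpha$ exceeds the $(1-\gamma)$-quantile of $\chi^2_{|\mathcal J|-1}$. The rejection probability is at most $\gamma+o(1)$ under \eqref{eq:null}. It tends to one whenever $\liminf_n|L\balpha|>0$.
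\end{enumerate}
\end{corollary}

The test detects an exponential cutoff. If $\bar F(ux)/\bar F(u)\to x^{-\alpha}e^{-\theta(x-1)}$ with $\theta>0$, then Lemma~\ref{lem:mean} and \eqref{eq:env} give $\alpha_j(u)\to(\alpha+j\theta)/(1+\theta)$, which depends on $j$.

For tails of order $x^{-\alpha}$, condition \eqref{eq:range} allows every intermediate $k$ when $\alpha>2$, and $k=o(n^{2/(\alpha+2)})$ otherwise. The exponent $2/(\alpha+2)$ cannot be increased when $1<\alpha<2$. Beyond it, a type of hub that is too rare to appear in the graph can move the target by more than the standard error.

\begin{theorem}\label{thm:sharp}
Let $1<\alpha<2$ and $\mathcal J=\{j\}$ with $j>\alpha+3$. Suppose $u\to\infty$ and $nu^{-\alpha}/u^2\to\infty$, and fix $z,\epsilon>0$. There is a sequence of models with $k=n\bar F(u)\asymp nu^{-\alpha}$, satisfying \eqref{eq:env} with $a=b=\alpha$, for which the interval $\hat\alpha_j(u)\pm z\hat\Sigma_\epsilon^{1/2}$ contains $\alpha_j(u)$ with probability at most $1/2+o(1)$.
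\end{theorem}

These three results are proved in Section~\ref{sec:cltproof}.

\section{Conclusion}\label{sec:conclusion}

Whether the degrees of an IRG can be treated like an iid sample depends on their variance. If it is finite, the iid rate holds for every kernel, and the dependence can be absorbed into a jackknife standard error. If it is infinite and the power law is sufficiently accurate, the largest hubs can disturb the rest of the degree distribution so much that no estimator attains the iid rate over all kernels.

Some questions remain. We have not determined the logarithmic factor at critical pairs, nor tried to optimize the factor $\log^2n$ in Theorem~\ref{thm:adapt}. The intervals and the test are justified at deterministic thresholds and not at $\hat u$, and we have not studied their finite-sample behavior. Growing networks such as preferential attachment lie outside our class of models.

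\section{Proofs}\label{sec:proofs}

\subsection{Expected counts}

Let $B_j$ be $n-1$ times the $j$-th smallest of $n-1$ iid uniform variables on $[0,1]$. As $n\to\infty$, its density converges locally uniformly to $\gamma_j(x)=x^{j-1}e^{-x}/(j-1)!$.

\begin{lemma}\label{lem:mean}
For every model and $1\le j\le n-1$, we have $\nu_j=n\,\E\bar F(uB_j)$. For $0\le t<j\le n-2$,
\[
\E B_j^{-t}=\frac{\Gamma(j-t)}{\Gamma(j)}\cdot\frac{\Gamma(n)}{(n-1)^t\,\Gamma(n-t)}\asymp1,\qquad
\E B_{j+1}^{-t}=\Bigl(1-\frac tj\Bigr)\E B_j^{-t}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:binom}, $\E[f_j(D_1)\mid X_1]$ is the probability that a $\Bin(n-1,W_1/((n-1)u))$ variable is at least $j$. This equals $\PP(uB_j<W_1\mid W_1)$ for $B_j$ independent of $W_1$. Taking expectations proves the first claim. The second is the moment formula for the $\mathrm{Beta}(j,n-j)$ law of $B_j/(n-1)$.
\end{proof}

\subsection{Node deletion bounds}

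The first inequality below is the network Efron-Stein inequality of \cite{lin}, and the others are second order versions in the spirit of \cite{houdre}.

\begin{lemma}\label{lem:es}
Let $T=\sum_if(D_i)$ for a real function $f$, and put $\psi_l=\E[T\mid X_l]-\E T$. Then $\psi_l=\E[\nabla_lT\mid X_l]-\E\nabla_lT$ and $\Var T\le n\,\E(\nabla_1T)^2$. Moreover, both
\[
\E\Bigl(T-\E T-\sum_l\psi_l\Bigr)^2\qquad\text{and}\qquad n\,\E\bigl(\nabla_1T-\E[\nabla_1T\mid X_1]\bigr)^2
\]
are at most $n^2\,\E(\nabla_1\nabla_2T)^2$.
\end{lemma}

\begin{proof}
The formula for $\psi_l$ holds because $T-\nabla_lT$ is independent of $X_l$. Let $P_l$ be the operator that integrates out $X_l$ and all $U_{il}$, $i\ne l$, and let $P_l'=\Id-P_l$. These are commuting orthogonal projections on $L^2$, with $\prod_lP_l=\E$ and $\prod_{i\ne l}P_i=\E[\,\cdot\mid X_l]$. For $S\subset[n]$,
\[
\Id-\prod_{l\in S}P_l\le\sum_{l\in S}P_l',\qquad
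\Id-\prod_lP_l-\sum_lP_l'\prod_{i\ne l}P_i\le\sum_{i<l}P_i'P_l'.
\]
Indeed, these inequalities hold for numbers $P_l\in\{0,1\}$, hence on every joint eigenspace. For the same reason both left sides are projections.

The operator $P_l'$ annihilates every function of the graph with node $l$ deleted. Hence
\[
P_l'T=P_l'\nabla_lT,\qquad P_i'P_l'T=P_i'P_l'\nabla_i\nabla_lT,\qquad P_l'\nabla_1T=P_l'\nabla_1\nabla_lT\quad(l\neq1).
\]
Apply the first inequality to $T$ with $S=[n]$, the second to $T$, and the first to $\nabla_1T$ with $S=[n]\setminus\{1\}$. The three bounds follow by exchangeability.
\end{proof}

We now bound the differences using only the tail of the weights. Fix an integer $M\ge2$ with $M>b$. Put $\zeta(d)=(d/u)^M\wedge1$ and $\phi(d)=(d/u)^M\wedge(u/d)$, with $\phi(0)=0$. Define
\[
Z=\sum_i\zeta(D_i),\qquad H_l=\frac1u\sum_iA_{il}\phi(D_i),\qquad Y_l=\zeta(D_l)+H_l,\qquad V=n\,\E Y_1^2 .
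\]
Since $\phi\le\zeta\le1$ and $d\phi(d)/u\le\zeta(d)$, every graph satisfies
\begin{equation}\label{eq:H}
\sum_lH_l\le Z,\qquad H_l\le\frac{D_l\wedge Z}{u}.
\end{equation}

\begin{lemma}\label{lem:bounds}
Suppose \eqref{eq:env} holds for some numbers $u\ge2$ and $k\ge1$. Let $j\ge M+2$.
\begin{enumerate}
\item[(a)] We have $0\le\nabla_lN_j\le CY_l$, $\ \nu_j\le n\E Y_1\le Ck$, and $\E[Y_1\mid X_1]\le C(1+k/u)$.
\item[(b)] We have $V\le C(k+k^2/u)$ and $n\E[Y_1^2;W_1\le u]\le Ck$.
\item[(c)] If $W_1\le\bar w$ almost surely, where $\bar w\le\infty$, then
$V\le Ck\bigl(1+\int_1^{1\vee((k\wedge\bar w)/u)}t^{1-a}\,dt\bigr)$.
\item[(d)] If $2\le\tau<a$, then $n\E Y_1^\tau\le Ck$.
\item[(e)] We have $n^2\,\E(\nabla_1\nabla_2N_j)^2\le C(k+V)/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $f_j\le\zeta$. For fixed $i\ge M$, $r\in\{1,2\}$ and $d\ge r$, we have $q_i(d-r)\le2^{i+r}(d/u)^ie^{-d/u}$ because $u\ge2$. Therefore
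\begin{equation}\label{eq:q}
(1+d/u)\,q_i(d-r)\le C\phi(d).
\end{equation}
With \eqref{eq:grad} this gives $0\le\nabla_lN_j\le CY_l$.

Next we bound $Z$. By \eqref{eq:env} and $M>b$,
\begin{equation}\label{eq:zetaW}
n\,\E\zeta(W_1\vee1)=n\int_0^1Mx^{M-1}\,\PP(W_1\vee1>ux)\,dx\le Ck.
\end{equation}
Given $X_i$ and at most two other types, $D_i$ is at most $2$ plus a binomial variable with mean at most $W_i$. Its conditional moment of any fixed order $\tau$ is thus at most $C(W_i\vee1)^\tau$. In particular, the conditional $L^2$ norm of $\zeta(D_i)$ is at most $C\zeta(W_i\vee1)$. For distinct $i,l\ge2$, the Cauchy-Schwarz inequality then gives
\[
\E[\zeta(D_i)\zeta(D_l)\mid X_1,X_i,X_l]\le C\zeta(W_i\vee1)\zeta(W_l\vee1).
\]
The types are independent, so summing and using \eqref{eq:zetaW} yields
\begin{equation}\label{eq:Z}
\E[Z^2\mid X_1]\le C(1+k+k^2)\le Ck^2 .
\end{equation}
The rest of (a) follows from \eqref{eq:H} and \eqref{eq:Z}. So does the first bound in (b), since $\sum_lY_l^2\le2Z+2Z^2/u$.

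Let $2\le\tau\le M$. As $Y_1\le1+D_1/u$, we have $Y_1^\tau\le C(Y_1+(D_1/u)^M)$. On $\{W_1\le u\}$, the conditional mean of $(D_1/u)^M$ given $X_1$ is at most $C\zeta(W_1\vee1)$. Hence $n\E[Y_1^\tau;W_1\le u]\le Ck$, which completes (b). On $\{W_1>u\}$, \eqref{eq:H} and \eqref{eq:Z} give
\[
\E[Y_1^2\mid X_1]\le C\Bigl(1+\frac{(W_1\wedge k)^2}{u^2}\Bigr),\qquad \E[Y_1^\tau\mid X_1]\le C(W_1/u)^\tau .
\]
Integrating these bounds with $n\PP(W_1>ut)\le Kkt^{-a}$, $t\ge1$, proves (c) and (d).

For (e), let $l\ne l'$ and interpret $q_i$ as zero at negative arguments. Then
\[
\nabla_l\nabla_{l'}N_j=\frac{A_{ll'}}u\bigl(q_{j-1}(D_l-1)+q_{j-1}(D_{l'}-1)\bigr)+\frac1{u^2}\sum_iA_{il}A_{il'}g_i,
\]
where $g_i=q_{j-2}(D_i-2)-q_{j-1}(D_i-2)$. By \eqref{eq:q}, the squares of the first term sum over $(l,l')$ to at most $Cu^{-2}\sum_lD_l\phi(D_l)\le CZ/u$. For the second term, let $c_{ii'}=\sum_lA_{il}A_{i'l}\le D_i$. By \eqref{eq:q} again, $|g_i|\le C\phi(D_i)$ and $D_i|g_i|\le Cu\phi(D_i)$. Thus
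\[
\sum_{l,l'}\Bigl(\sum_iA_{il}A_{il'}g_i\Bigr)^2=\sum_{i,i'}g_ig_{i'}c_{ii'}^2
\le Cu\sum_{i,i'}\phi(D_i)\phi(D_{i'})c_{ii'}=Cu^3\sum_lH_l^2 .
\]
Dividing by $u^4$ and taking expectations proves (e).
\end{proof}

\subsection{The noise level}

We define thresholds $u_-\le u_*\le u_+$ in two cases.

\emph{Case I: $\alpha>2$ or $\beta\le1/2$.} Put $u_-=u_*=u_+=n^{1/(2\beta+\alpha)}$.

\emph{Case II: $\alpha\le2$ and $\beta>1/2$.} Put $u_+=n^{1/(\alpha+1)}$, so that $k_\alpha(u_+)=u_+$. If $\alpha=2$, put $u_*=u_-=(n/\log n)^{1/(2\beta+2)}$. If $\alpha<2$, put $u_-=n^{\kappa/\beta}$, and let $u_*=u_-$ if $\kappa>1/(2\alpha+2)$ and $u_*=u_+$ otherwise.

Let $x_\ell=2^{-\ell}u_+$ for $\ell\ge0$. Let $r_n'=r_n/\log^2n$ if $(\alpha,\beta)$ is critical, and $r_n'=r_n$ otherwise.

\begin{lemma}\label{lem:profile}
The following hold for all large $n$.
\begin{enumerate}
\item[(a)] If $|\alpha'-\alpha|\le1/\log n$, $u,u'\in[1,n]$ and $1/2\le u'/u\le2$, then $s_{\alpha'}(u')\asymp s_\alpha(u)$.
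\item[(b)] We have $u_*^{-\beta}+s_\alpha(u_*)\le Cr_n$ and $s_\alpha(u_+)\asymp k_\alpha(u_+)^{-1/2}$.
\item[(c)] We have $r_n'(1+\log(u_*/x))\le Cx^{-\beta}$ for $1\le x\le u_-$, and
\[
r_n'\sum_{\ell\ge0:\,x_\ell\ge u_-}\frac{1+|\log(x_\ell/u_*)|}{s_\alpha(x_\ell)}\le C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $R\ge1$ and $\alpha\ge1$,
\begin{equation}\label{eq:R}
R^{2-\alpha}\le1+\int_1^Rt^{1-\alpha}\,dt .
\end{equation}
So the right side changes by a bounded factor when $R$ does. Passing from $(\alpha,u)$ to $(\alpha',u')$ changes $k_\alpha(u)$, $R_\alpha(u)$ and the integrand in \eqref{eq:s} by bounded factors. This proves (a).

In Case I the integral in \eqref{eq:s} is bounded at $u_*$, because either $\alpha>2$ or $k_\alpha(u_*)=u_*^{2\beta}\le u_*$. Hence $s_\alpha(u_*)\asymp k_\alpha(u_*)^{-1/2}=u_*^{-\beta}=r_n$, and (b) and (c) follow.

In Case II we have $R_\alpha(u_+)=1$, so $s_\alpha(u_+)=k_\alpha(u_+)^{-1/2}=n^{-1/(2\alpha+2)}\ge u_+^{-\beta}$. Suppose first that $\alpha<2$. Then $s_\alpha(x)^2\asymp R_\alpha(x)^{2-\alpha}/k_\alpha(x)$, that is,
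\[
s_\alpha(x)\asymp\begin{cases}
n^{1/\alpha-1}\,x^{\alpha-1}, & 1\le x\le n^{(\alpha-1)/\alpha^2},\\
n^{(1-\alpha)/2}\,x^{\alpha^2/2-1}, & n^{(\alpha-1)/\alpha^2}\le x\le u_+.
\end{cases}
\]
The point $u_-$ lies in the first range if $\beta\ge1$ and in the second if $\beta\le1$. Substitution gives $s_\alpha(u_-)\asymp u_-^{-\beta}=n^{-\kappa}$, which proves (b). The logarithm of the right side above is a concave function of $\log x$, since $\alpha-1>\alpha^2/2-1$. On $[u_-,u_+]$ it therefore lies above its chord. Consequently there is a fixed $\eta\ge0$ such that
\begin{equation}\label{eq:growth}
r_n\Bigl(\frac x{u_*}\vee\frac{u_*}x\Bigr)^\eta\le
\begin{cases}Cx^{-\beta},&1\le x\le u_-,\\ Cs_\alpha(x),&u_-\le x\le u_+,\end{cases}
\end{equation}
and we may take $\eta>0$ unless $(\alpha,\beta)$ is critical.

Now suppose that $\alpha=2$. For $1\le x\le u_+$ we have $u_+/x\le R_2(x)\le(u_+/x)^3$, so that $s_2(x)^2\asymp x^2(1+\log(u_+/x))/n$. Hence $s_2(u_-)\asymp u_-^{-\beta}=r_n$, which proves (b). For $u_-\le x\le u_+$ we have $1+\log(u_+/u_-)\le(1+\log(u_+/x))\,x/u_-$. This gives \eqref{eq:growth} with $\eta=1/2$.

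If $\eta>0$, then (c) follows from \eqref{eq:growth} by comparison with a geometric series. In the critical case the sum has $O(\log n)$ terms and every logarithm in (c) is $O(\log n)$. The factor $\log^{-2}n$ in $r_n'$ absorbs both.
\end{proof}

\subsection{Upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
Put $k=k_\alpha(u)$. If $k<1$, then $s_\alpha(u)>1$ and the claim holds because $0\le\hat\alpha_j(u)\le j$. So assume $k\ge1$. By \eqref{eq:hall}, condition \eqref{eq:env} holds with $a=b=\alpha$, and we take $M=j-2$. We first show that, for $i\in\{j,j+1\}$,
\begin{equation}\label{eq:L1}
\E|N_i-\nu_i|\le Cks_\alpha(u).
\end{equation}
If $k\le n^{1/\alpha}$, this follows from Lemma~\ref{lem:es} and Lemma~\ref{lem:bounds}(c) with $\bar w=\infty$.

Otherwise let $\bar w=n^{1/\alpha}$, so that $R=R_\alpha(u)=\bar w/u=k^{1/\alpha}$. Let $N_i'$ be computed after removing all edges at nodes of weight above $\bar w$. This graph is again an IRG, and its weights are at most $W_l\wedge\bar w$. The same two lemmas give $\Var N_i'\le Ck^2s_\alpha(u)^2$. The function $f_i$ is nondecreasing, bounded by one and $(1/u)$-Lipschitz. Hence
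\[
\E|N_i-N_i'|\le n\,\E\bigl[1+W_1/u;\,W_1>\bar w\bigr]\le CR=C(kR^{2-\alpha})^{1/2}\le Cks_\alpha(u),
\]
where we used $\alpha>1$ and \eqref{eq:R}. This proves \eqref{eq:L1}.

Let $\bar\nu_i=ck\,\E B_i^{-\alpha}$, with $c$ from \eqref{eq:hall}. Lemma~\ref{lem:mean} and \eqref{eq:hall} give
\[
\bar\nu_j\asymp k,\qquad \bar\nu_{j+1}/\bar\nu_j=1-\alpha/j,\qquad |\nu_i-\bar\nu_i|\le Ck(u^{-\beta}+k^{-1/2}).
\]
Since $0\le N_{j+1}\le N_j$,
\[
|\hat\alpha_j(u)-\alpha|=j\Bigl|\frac{N_{j+1}}{N_j}-\frac{\bar\nu_{j+1}}{\bar\nu_j}\Bigr|
\le j\,\frac{|N_j-\bar\nu_j|+|N_{j+1}-\bar\nu_{j+1}|}{\bar\nu_j}.
\]
Now take expectations and use $k^{-1/2}\le s_\alpha(u)$. All constants used are locally bounded in $\alpha$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minimax}]
Use $\hat\alpha_j(u_*)$ with $j>\alpha+\beta+4$. By Theorem~\ref{thm:risk} and Lemma~\ref{lem:profile}(a,b), its risk is at most $C(u_*^{-\beta}+s_{\alpha'}(u_*))\le Cr_n$, uniformly over $|\alpha'-\alpha|\le1/\log n$.
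\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
All bounds below are uniform over $\Hn(\alpha,\beta,K)$. Since $\alpha>1$, the number $s_\alpha(e^{\sqrt{\log n}})$ is bounded by a negative power of $n$. Theorem~\ref{thm:risk} therefore gives $\E|\tilde\alpha-\alpha|=o(1/\log n)$. By Lemma~\ref{lem:profile}(a), with probability tending to one we have $s_{\tilde\alpha}\asymp s_\alpha$ on $\mathcal U$.

Let $u_0$ be the smallest grid point such that $v^{-\beta}\le s_\alpha(v)$ for all grid points $v\ge u_0$. For large $n$ it exists and exceeds $2$, because $s_\alpha(\max\mathcal U)\ge1$ and $s_\alpha(2)\to0$. For $v\ge u_0$ we have $\E|\hat\alpha_j(v)-\alpha|\le Cs_\alpha(v)$. Apply Markov's inequality and a union bound over the $O(\log n)$ grid points. With probability tending to one, $\alpha\in\mathcal I(v)$ for all $v\ge u_0$, and then all these points are admissible.

Work on these two events, and let $v_0$ minimize $s_\alpha$ over the grid points $v\ge u_0$. As $\hat u\wedge v_0$ is admissible, $\mathcal I(\hat u)$ meets $\mathcal I(v_0)$. Also $s_{\tilde\alpha}(\hat u)\le s_{\tilde\alpha}(v_0)$. Hence
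\[
|\hat\alpha_j(\hat u)-\alpha|\le3s_{\tilde\alpha}(v_0)\log^2n\le Cs_\alpha(v_0)\log^2n .
\]
Finally, $s_\alpha(v_0)\le C(u^{-\beta}+s_\alpha(u))$ for every $u\in\mathcal U$. This is clear for $u\ge u_0$. For $u<u_0$, the minimality of $u_0$ gives
\[
s_\alpha(v_0)\le s_\alpha(u_0)\le Cs_\alpha(u_0/2)\le C(u_0/2)^{-\beta}\le Cu^{-\beta}.
\]
Taking $u$ within a factor two of $u_*$ yields $s_\alpha(v_0)\le Cr_n$.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
Here constants depend only on $\alpha$ and $\beta$. We fix a sufficiently small $\epsilon\in(0,1)$ and then take $n$ large. Put
\[
\delta=\epsilon r_n',\qquad \alpha_0=\alpha,\qquad\alpha_1=\frac{\alpha}{1+\delta},\qquad\Psi(z)=z\,(z/u_*)^\delta .
\]
Note that $\delta\log n\to0$, and that $\Psi$ maps a Pareto tail of index $\alpha_0$ to one of index $\alpha_1$. We construct one kernel $p$ and two type distributions $\mu_0,\mu_1$. Passing from $\mu_0$ to $\mu_1$ will apply $\Psi$ to all weights above $u_-$. Large weights are changed directly. Intermediate weights are changed through the number of available neighbors.

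\medskip
\emph{Step 1: the types.} One type $o$, the \emph{reservoir}, has mass $1/2$. The remaining mass is described by a size $z\ge1$ with density $\pi(z)=\frac\alpha2z^{-\alpha-1}$. Let
\[
\chi(z)=\bigl(\min\{1,\max\{0,\log_2(4z/u_+)\}\}\bigr)^2,
\]
so that $\chi=0$ below $u_+/4$ and $\chi=1$ above $u_+/2$. We split $\pi$ into two disjoint families of types.
\begin{itemize}
\item \emph{Tied} types are indexed by $z\in[1,u_+]$. They have density $(1-\chi)\pi$ under both $\mu_0$ and $\mu_1$.
\item \emph{Free} types are indexed by $y>0$. Under $\mu_h$ they have total density $\rho_h$, where $\rho_0=\chi\pi$ and $\rho_1$ is the image of $\rho_0$ under $\Psi$.
\end{itemize}

Some free types carry a label. The labels are the integers $\ell\ge0$ with $x_\ell>u_-$, so there are none in Case I. In Case II, put
\[
I_\ell=\bigl((x_\ell/2)\vee u_-,\,x_\ell\bigr],\qquad k_\ell=k_\alpha(x_\ell),\qquad y_\ell=k_\ell\wedge n^{1/\alpha},\qquad
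S_\ell^2=(n-1)\int_{u_+}^{2y_\ell}y^{1-\alpha}\,dy .
\]
Then $y_\ell\ge u_+\ge x_\ell$, and we claim that
\begin{equation}\label{eq:S}
y_\ell\le2S_\ell,\qquad x_\ell k_\ell\, s_\alpha(x_\ell)\le CS_\ell .
\end{equation}
Integrating over $[y_\ell,2y_\ell]$ gives $S_\ell^2\ge ny_\ell^{2-\alpha}/4\ge y_\ell^2/4$, which is the first inequality. If $\alpha<2$, the second follows from $(x_\ell k_\ell s_\alpha(x_\ell))^2\asymp ny_\ell^{2-\alpha}$. If $\alpha=2$, then $(x_\ell k_\ell s_2(x_\ell))^2=n(1+\log(y_\ell/x_\ell))$ and $S_\ell^2=(n-1)\log(2y_\ell/u_+)$. In that case $y_\ell/u_+=(u_+/x_\ell)^2\wedge n^{1/6}\ge(u_+/x_\ell)^{1/2}$, so $\log(y_\ell/x_\ell)\le3\log(y_\ell/u_+)$. This proves \eqref{eq:S}.

Define
\[
\theta_\ell=\frac{32k_\ell}{S_\ell}\sup_{z\in I_\ell}|\Psi(z)-z|>0.
\]
The supremum is at most $C\delta x_\ell(1+|\log(x_\ell/u_*)|)$. By \eqref{eq:S} and Lemma~\ref{lem:profile}(c),
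\begin{equation}\label{eq:theta}
\sum_\ell\theta_\ell\le C\epsilon .
\end{equation}
Since $u_*\in\{u_-,u_+\}$, the function $\Psi(z)-z$ has a constant sign $\varsigma\in\{-1,1\}$ on $(u_-,u_+)$. The free types $(y,\ell)$ with label $\ell$, which we call \emph{drivers}, have $y\in[u_+,2y_\ell]$. Their densities on this interval under $\mu_0$ and $\mu_1$ are
\[
\lambda_{0\ell}(y)=\theta_\ell\,y^{-\alpha-1},\qquad
\lambda_{1\ell}(y)=\lambda_{0\ell}(y)\Bigl(1+\frac{\varsigma y}{8S_\ell}\Bigr).
\]
By \eqref{eq:S}, the last factor lies in $[1/2,3/2]$. Unlabeled free types have density $\rho_h-\sum_\ell\lambda_{h\ell}$. On $[u_+,2n^{1/\alpha}]$ we have $\rho_0=\pi$ and $\rho_1=(1+o(1))\pi$ uniformly. Hence \eqref{eq:theta} gives $\sum_\ell\lambda_{h\ell}\le\rho_h/2$ for small $\epsilon$, and $\mu_0,\mu_1$ are probability measures.

\medskip
\emph{Step 2: the kernel.} Join a tied type $z\in I_\ell$ and a driver $(y,\ell)$ with probability
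\[
p\bigl(z,(y,\ell)\bigr)=\frac{8y\,|\Psi(z)-z|}{\theta_\ell S_\ell}\le\frac y{4k_\ell}\le\frac12 .
\]
These edges have three properties. First, the expected number of tied neighbors of $(y,\ell)$ is the same under $\mu_0$ and $\mu_1$. It is at most $\frac n2(x_\ell/2)^{-\alpha}\,y/(4k_\ell)\le y/2$. Second, under $\mu_0$ the expected number of drivers adjacent to $z\in I_\ell$ is at most
\[
\frac{n\theta_\ell}{4k_\ell}\int_{u_+}^\infty y^{-\alpha}\,dy\le C\theta_\ell x_\ell\le z,
\]
for small $\epsilon$. Third, passing to $\mu_1$ changes this last expectation by exactly
\begin{equation}\label{eq:shift}
(n-1)\int_{u_+}^{2y_\ell}\theta_\ell y^{-\alpha-1}\,\frac{\varsigma y}{8S_\ell}\cdot\frac{8y|\Psi(z)-z|}{\theta_\ell S_\ell}\,dy=\Psi(z)-z .
\end{equation}

Give a tied type the target weight $z$, and a free type the target weight $y\wedge\frac{n-1}2$. For drivers the target is $y$, because $2n^{1/\alpha}\le(n-1)/2$. For a type $x\ne o$, let $g(x)$ be its target minus its expected degree under $\mu_0$ from the edges above. The first two properties show that $0\le g(x)\le(n-1)/2$. Set $p(x,o)=2g(x)/(n-1)$, extend $p$ by symmetry, and let $p=0$ on all other pairs.

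\medskip
\emph{Step 3: the weights.} Under $\mu_0$ every type other than $o$ has its target weight. Under $\mu_1$ the same is true, except that by \eqref{eq:shift} a tied type $z>u_-$ has weight $\Psi(z)$. The weight of the reservoir is
\[
2\int g\,d\mu_h\le2\int(z+z^{1+\delta})\pi(z)\,dz\le C_0,
\]
for a constant $C_0\ge1$, because $\alpha>1$.

Let $\bar F_h$ be the tail of the weights under $\mu_h$, and let $C_0\le x<(n-1)/2$. Then $\bar F_0(x)=x^{-\alpha}/2$. The $\pi$-mass of $\{z:\Psi(z)>x\}$ is $c_1x^{-\alpha_1}$, where $c_1=u_*^{\alpha_1-\alpha}/2\to1/2$. Under $\mu_1$, apart from the cap at $(n-1)/2$, a size $z$ yields the weight $\Psi(z)$, except for tied sizes $z\le u_-$, which yield $z$. For these exceptional sizes $\Psi(z)\le z\le u_-$. Hence $\bar F_1(x)=c_1x^{-\alpha_1}$ if $x\ge u_-$. If $x<u_-$, then $c_1x^{-\alpha_1}\le\bar F_1(x)\le x^{-\alpha}/2$, and Lemma~\ref{lem:profile}(c) gives
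\[
0\le x^{\alpha_1}\bar F_1(x)-c_1\le c_1\bigl((u_*/x)^{\alpha-\alpha_1}-1\bigr)\le C\delta\log(u_*/x)\le Cx^{-\beta}.
\]
For $x<C_0$ and for $x\ge(n-1)/2$, condition \eqref{eq:hall} holds once $K$ is large. Thus the model $(\mu_h,p)$ belongs to $\Hn(\alpha_h,\beta,K)$ for $h=0,1$ and all $K\ge K_0(\alpha,\beta)$.

\medskip
\emph{Step 4: the distance between $\mu_0$ and $\mu_1$.} For nonnegative densities, write $d_H^2(\rho,\rho')=\int(\sqrt\rho-\sqrt{\rho'})^2$. Recall that $d_H^2\le\int(\rho-\rho')^2/(\rho+\rho')\le2d_H^2$. The reservoir and the tied types contribute nothing to $d_H^2(\mu_0,\mu_1)$. The drivers contribute at most
\[
\Delta:=\sum_\ell\int\frac{(\lambda_{1\ell}-\lambda_{0\ell})^2}{\lambda_{0\ell}}=\frac{\sum_\ell\theta_\ell}{64(n-1)}\le\frac{C\epsilon}n .
\]
The unlabeled free types have density at least $\rho_h/2$. Moreover, the Cauchy-Schwarz inequality gives $(\sum_\ell(\lambda_{1\ell}-\lambda_{0\ell}))^2\le\rho_0\sum_\ell(\lambda_{1\ell}-\lambda_{0\ell})^2/\lambda_{0\ell}$. So these types contribute at most $8d_H^2(\rho_0,\rho_1)+4\Delta$.

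To bound $d_H(\rho_0,\rho_1)$, use the coordinate $t=\log(y/u_*)$, in which $\Psi$ is the dilation $t\mapsto(1+\delta)t$. In this coordinate $\rho_0$ has density $G(t)^2$, where $G(t)=\sqrt{\alpha\chi(y)/2}\,y^{-\alpha/2}$. The function $G$ is Lipschitz, vanishes for $y\le u_+/4$, and satisfies $|G|+|G'|\le Cy^{-\alpha/2}$. The derivative of $\sigma\mapsto e^{-\sigma/2}G(e^{-\sigma}\,\cdot\,)$ has constant $L^2$ norm $\|G/2+tG'\|_2$. Integrating over $0\le\sigma\le\log(1+\delta)$ gives
\[
n\,d_H^2(\rho_0,\rho_1)\le n\delta^2\|G/2+tG'\|_2^2\le C\delta^2k_\alpha(u_+)\bigl(1+\log(u_+/u_*)\bigr)^2\le C\epsilon^2 .
\]
The last step uses Lemma~\ref{lem:profile}(b) and the term $\ell=0$ of Lemma~\ref{lem:profile}(c).

We conclude that $n\,d_H^2(\mu_0,\mu_1)\le C\epsilon\le1/4$ for small $\epsilon$. The total variation distance between $\mu_0^{\otimes n}$ and $\mu_1^{\otimes n}$ is then at most $1/2$ \cite[Section 2.4]{tsybakov}. The two models share the kernel, so the same bound holds for the laws of the graph. Therefore every estimator satisfies
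\[
\E_0|\hat\alpha-\alpha_0|+\E_1|\hat\alpha-\alpha_1|\ge\tfrac12(\alpha_0-\alpha_1)\ge\tfrac14\epsilon r_n' .
\]
Since $\alpha_0-\alpha_1\le1/\log n$ for large $n$, the proof is complete.
\end{proof}

\subsection{Normal approximation and its range}\label{sec:cltproof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Take $M=j_0-2$. By Lemmas~\ref{lem:mean} and \ref{lem:bounds}(a), $k\,\PP(B_j\le1)\le\nu_j\le Ck$, so $\nu_j\asymp k$ for each fixed $j\ge j_0$. Lemma~\ref{lem:bounds}(b) gives $V\le C(k+k^2/u)$, and Lemma~\ref{lem:bounds}(d) gives $V\le Ck$ if $a>2$. Under either alternative in \eqref{eq:range} we thus have
\begin{equation}\label{eq:V}
(k+V)/u=o(k),\qquad V=o(k^{3/2}).
\end{equation}

\emph{Linear expansion.} The vector $T$ in \eqref{eq:xi} is centered. By Lemma~\ref{lem:es}, $\Var N_j\le CV$, so $T_j$ and $N_j/\nu_j-1$ are both $o_p(k^{-1/4})$. When $N_j>0$ we have $\hat\alpha_j(u)-\alpha_j(u)=T_j\nu_j/N_j$. Hence $\hat\balpha-\balpha=T+o_p(k^{-1/2})$. Lemma~\ref{lem:es}, Lemma~\ref{lem:bounds}(e) and \eqref{eq:V} give $\E|T-\sum_l\xi_l|^2=o(1/k)$. This proves the expansion.

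\emph{The jackknife.} The same lemmas, together with $|\E\nabla_1T|\le C/n$ from Lemma~\ref{lem:bounds}(a), give
\[
\sum_l\E|\nabla_lT-\xi_l|^2=n\,\E\bigl|\nabla_1T-\E[\nabla_1T\mid X_1]\bigr|^2+n|\E\nabla_1T|^2=o(1/k).
\]
The $j$-th entries of $\hat\xi_l$ and $\nabla_lT$ are linear combinations of $\nabla_lN_j$ and $\nabla_lN_{j+1}$. Their coefficients do not depend on $l$ and differ by $o_p(k^{-5/4})$. So $\sum_l|\hat\xi_l-\nabla_lT|^2=o_p(k^{-5/2})\sum_lY_l^2=o_p(1/k)$, and therefore
\begin{equation}\label{eq:jack}
\sum_l|\hat\xi_l-\xi_l|^2=o_p(1/k).
\end{equation}

\emph{The limit.} Let $\epsilon>0$ for (i) and $\epsilon=0$ for (ii). Put $\Gamma=L(\Sigma+\epsilon\,\Id/\nu_{j_0})L^\top$. In both cases the eigenvalues of $\Gamma$ are at least $1/(Ck)$. The vectors $\eta_l=\Gamma^{-1/2}L\xi_l$ are iid and centered. They satisfy $\Omega_n:=n\E[\eta_1\eta_1^\top]\le\Id$, with equality in case (ii). By Lemmas~\ref{lem:es} and \ref{lem:bounds}(a),
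\[
|\eta_1|\le Ck^{-1/2}\bigl(\E[Y_1\mid X_1]+\E Y_1\bigr).
\]
If $k=o(u^2)$, this is at most $Ck^{-1/2}(1+k/u)\to0$. If $a>2$, choose $\tau\in(2,a)$. Lemma~\ref{lem:bounds}(d) then gives $n\E|\eta_1|^\tau\le Ck^{1-\tau/2}\to0$. In either case the Lindeberg condition holds.

Along any subsequence on which $\Omega_n\to\Omega$, it follows that $\sum_l\eta_l\Rightarrow N(0,\Omega)$ and that $\sum_l\eta_l\eta_l^\top-\Omega_n\to0$ in probability. By \eqref{eq:jack} and $N_{j_0}/\nu_{j_0}\to1$, we obtain $\Gamma^{-1/2}L\hat\Sigma_\epsilon L^\top\Gamma^{-1/2}\to\Id$ in probability. The linear expansion gives $\Gamma^{-1/2}L(\hat\balpha-\balpha)\Rightarrow N(0,\Omega)$. Hence $Q_\epsilon\Rightarrow|N(0,\Omega)|^2$ along the subsequence. As $\Omega\le\Id$, this limit is stochastically at most $\chi^2_m$, which proves (i). In case (ii) we have $\Omega=\Id$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
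Under \eqref{eq:null}, Lemma~\ref{lem:mean} gives $\nu_j=k(\E B_j^{-\alpha}+o(k^{-1/2}))$, and so $\alpha_j(u)=\alpha+o(k^{-1/2})$. The linear expansion, and with it the last step of the previous proof, thus remains valid when $\balpha$ is replaced by $(\alpha,\dots,\alpha)$. Taking $L$ to be a coordinate projection proves (i). Taking successive differences proves the level in (ii).

For the power, the previous proof shows without \eqref{eq:null} that $\hat\balpha-\balpha\to0$ in probability, and the trace of $\hat\Sigma_\epsilon$ is $O_p((k+V)/k^2)=o_p(1)$. So the test statistic diverges in probability if $\liminf_n|L\balpha|>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\mu_0$ put mass $1/2$ on a reservoir $o$, and density $\pi(x)=\frac\alpha2x^{-\alpha-1}$ on types $x\ge1$. Set $p(x,o)=1\wedge(2x/(n-1))$. For large $n$ we have $k=nu^{-\alpha}/2$. Put $y=k\wedge n^{1/\alpha}$. Since $k/u^2\to\infty$ and $\alpha<2$,
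\[
\frac{y}{u\sqrt k}=\frac{(k/u)\wedge(2k)^{1/\alpha}}{\sqrt k}\to\infty .
\]
Add a type $\star$ with $p(\star,x)=y/k$ for $u<x\le2u$, and let $p=0$ on all other pairs. Let $\mu_1$ be the mixture of $\mu_0$ and the point mass at $\star$ with proportions $1-\theta/n$ and $\theta/n$, where $\theta=\theta_n\to0$ is chosen below. The type $\star$ has weight at most $n^{1/\alpha}$. Hence both models satisfy \eqref{eq:env} with $a=b=\alpha$, and $n\bar F(u)\sim k$ in both. The two graph laws are within total variation distance $\theta$.

Passing from $\mu_0$ to $\mu_1$ gives each type in $(u,2u]$ an expected number $(1+o(1))\theta y/k$ of neighbors of type $\star$. The factor $1-\theta/n$ and the count of $\star$ itself change $\nu_i$ by $O(\theta)$. By Lemma~\ref{lem:mean}, for $i\in\{j,j+1\}$ the total change in $\nu_i$ is
\[
\frac{2\theta y}u\Bigl(\int_1^2\gamma_i(x)\pi(x)\,dx+o(1)\Bigr).
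\]
Under $\mu_0$ we have $\alpha_j(u)\to\alpha$. Also $(j-\alpha)\gamma_j(x)-j\gamma_{j+1}(x)=(j-\alpha-x)\gamma_j(x)>0$ on $[1,2]$. Therefore the two values of $\alpha_j(u)$ differ by order $\theta y/(uk)$.

We now bound the length of the interval under $\mu_0$, with $M=j-2$. All neighbors of a node of weight above $u$ lie in the reservoir, whose weight is bounded. Expanding $H_l^2$ over pairs of neighbors therefore gives $\E[H_l^2\mid X_l]\le Cu^{-2-2M}W_l^2$ on $\{W_l>u\}$. We have $\max_lW_l=O_p(n^{1/\alpha})$, and $n\E[W_1^2;W_1\le tn^{1/\alpha}]=O(n^{2/\alpha})$ for each fixed $t$. With Lemma~\ref{lem:bounds}(b), this yields $\sum_lY_l^2=O_p(k+n^{2/\alpha}u^{-2-2M})$. Also $N_j/\nu_j\to1$ in probability, since $V=o(k^2)$. The length of the interval is thus
\[
O_p\bigl(k^{-1/2}+n^{1/\alpha}u^{-1-M}/k\bigr).
\]
Both terms are $o(y/(uk))$, the second because $M>\alpha$. Let $\theta\to0$ so slowly that they are $o(\theta y/(uk))$. Under $\mu_0$, the interval then contains both targets with probability $o(1)$. The coverage probabilities under the two models consequently sum to at most $1+\theta+o(1)$. For each $n$, choose the model with the smaller coverage.
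\end{proof}

\end{document}
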